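# Discriminants of twisted tensor products: arbitrary twists and arbitrary central subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaddis, Kirkman and Moore computed the discriminant of a twisted tensor product of an algebra with a monoid algebra. Their theorem requires an outer action, freeness, and a central subalgebra compatible with the two factors. We give a formula for an arbitrary twisting map. We also give closed formulas for Ore extensions with an arbitrary skew derivation and for smash products with non-semisimple Hopf algebras. For twisted tensor products and Ore extensions we then compute the discriminant over any normal central subalgebra over which the algebra is finite, without freeness. This answers a question of Gaddis, Kirkman and Moore. We also settle, in characteristic zero, the existence problem for reflexive hull discriminants of graded Calabi–Yau algebras.

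## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic zero, and all rings are $k$-algebras. "Finite" means finitely generated as a module.

### 1.1. Notation

Let $T$ be an algebra over a commutative ring $R$, free with finite basis $(e_i)$. Write $\operatorname{tr}_T(x)$ and $N_T(x)$ for the trace and determinant of left multiplication by $x$. We write $\operatorname{tr}_{T/R}$ and $N_{T/R}$ when $R$ must be specified. The discriminant is
$$d(T/R)=\det\big(\operatorname{tr}_T(e_ie_j)\big).$$
The modified discriminant ideal $MD_v(T/R)$ of [CPWZ] is generated by the $v\times v$ minors of this matrix. The symbol $\doteq$ means equality up to a unit of $R$.

For non-free algebras, let $R$ be a normal noetherian domain with fraction field $F$. An *$R$-order* is a finite torsion-free $R$-algebra $T$ such that $T_F=T\otimes_RF$ is semisimple. The trace form of $T_F$ is then nondegenerate, and left and right multiplication by an element have the same trace and determinant. Put
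$$T^\vee=\{x\in T_F:\operatorname{tr}_T(Tx)\subseteq R\}\cong\operatorname{Hom}_R(T,R).$$

For full lattices $L,L'$ in an $F$-vector space, let $[L:L']$ be the Weil divisor whose coefficient at a height-one prime $\mathfrak p$ is $v_{\mathfrak p}(\det g)$, where $gL_{\mathfrak p}=L'_{\mathfrak p}$. The *discriminant divisor* is
$$\mathfrak d(T/R)=[T^\vee:T]=\sum_{\mathfrak p}v_{\mathfrak p}\big(d(T_{\mathfrak p}/R_{\mathfrak p})\big)\,\mathfrak p .$$
It is the divisor of the reflexive hull discriminant ideal of [CGWZ]. When it is principal, we denote a generator by $d(T/R)$. This extends the definition in the free case.

### 1.2. Previously known results

Let $M$ be a submonoid of a group acting on an algebra $A$, and let $M_0\subseteq M$ consist of the elements acting trivially. The main theorem of Gaddis, Kirkman and Moore [GKM, Theorem 5.1] is
$$d\big(A\otimes_\tau kM\,/\,C\otimes kM_0\big)\doteq d(A/C)^{\ell}\,d(kM/kM_0)^{n}.\tag{1}$$
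It assumes that $C\otimes kM_0$ is central, that $A$ is free of rank $n$ over $C$, and that $kM$ has a $kM_0$-basis of $\ell$ elements of $M$. It also assumes that no nontrivial automorphism coming from $M$ is induced by a normal element. Its two main cases are Ore extensions $A[t;\sigma]$ and skew group algebras.

The strongest subsequent results known to me are these.

* Zhu [Z] extended the skew group formula to *semisimple* Hopf algebras and their Galois extensions. He also expressed the discriminant of a free Frobenius algebra as the norm of its different.
* Nguyen, Trampel and Yakimov [NTY] gave a Poisson-geometric method for specializations of quantized algebras. Gaddis, Won and Yee [GWY] applied it to certain $q$-skew Ore extensions, and to Taft algebras acting on quantum planes and quantum Weyl algebras.
* Discriminants of quantized Weyl algebras were computed in [CYZ], [LY] and, most recently, [AM].
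* Without freeness, Chan, Gaddis, Won and Zhang [CGWZ] treated untwisted tensor products, skew polynomial rings and quantum generalized Weyl algebras. They left open whether their extended discriminant exists for all noetherian connected graded Calabi–Yau algebras finite over their centers [CGWZ, Introduction and Question 4.9].

### 1.3. New results

A *twisted tensor product* $T=A\otimes_\tau B$ over $R$ is an $R$-algebra with subalgebras $A,B$ such that multiplication $A\otimes_RB\to T$ is bijective. The twisting map $\tau:B\otimes_RA\to A\otimes_RB$ is multiplication in the other order.

**Theorem A (arbitrary twists).** *Let $T=A\otimes_\tau B$ over $R$, where $A$ and $B$ have $R$-bases $a_1,\dots,a_n$ and $b_1,\dots,b_\ell$.*

1. *Suppose $d(A/R)$ and $d(B/R)$ are non-zero-divisors, and invert them. Let $a_i^*,b_j^*$ be the dual bases for the trace forms. In the untwisted algebra $U=A^{\rm op}\otimes_RB$, put*
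$$\theta=\sum_{i,j}\operatorname{tr}_T(a_ib_j)\,a_i^*\otimes b_j^*.$$
*Then, up to a unit of the original ring $R$,*
$$\det(\tau)\,d(T/R)\doteq d(A/R)^{\ell}\,d(B/R)^{n}\,N_U(\theta).$$

2. *Let $H$ be a Hopf algebra, of any dimension, whose antipode satisfies $S^2=\mathrm{id}$. Suppose $A$ is a left $H$-module algebra and $B$ is a left $H$-comodule algebra, both $R$-linearly, and that $ba=\sum(b_{-1}\cdot a)b_0$. Then*
$$d(T/R)\doteq d(A/R)^\ell d(B/R)^n,\qquad MD_v(T/R)=MD_v(A\otimes_RB/R)\ \text{ for all }v.$$

If $\tau$ is bijective, the factor $\det\tau$ in part 1 is a unit.

Part 2 contains (1). Take $R=C\otimes kM_0$, extend both factors to $R$, and let $H=k\Gamma$, where $\Gamma\subseteq\operatorname{Aut}A$ is generated by the image of $M$. Grade $kM$ by $\Gamma$. Thus (1) needs neither outerness nor a monomial basis, and it extends to all the modified discriminant ideals. For $B=H\otimes R$ with $H$ semisimple, the product formula is Zhu's.

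Next let $A$ be a $C$-order and $F=\operatorname{Frac}C$. Let $T=A[t;\sigma,\delta]$, where $\sigma$ is a $C$-linear automorphism and $\delta$ is a $C$-linear $\sigma$-derivation. Since $A_F$ is separable, there is $b\in A_F$ with $\delta(a)=ba-\sigma(a)b$. Setting $y=t-b$ gives $T\otimes_CF=A_F[y;\sigma]$.

**Theorem B (arbitrary skew derivations).** *Let $w\in T$ be central of degree $m\ge1$, with leading coefficient a unit of $A$. Write $w=\sum w_iy^i$ with $w_i\in A_F$, and put $w'=\sum iw_iy^{i-1}$. Then $T$ is a $C[w]$-order, and*
$$T^\vee=TA^\vee (w')^{-1},\qquad \mathfrak d(T/C[w])=m\,\mathfrak d(A/C)+\operatorname{div}N_T(w').$$
*In particular, if $A$ is free over $C$, then $d(T/C[w])\doteq d(A/C)^mN_T(w')$.*

Divisors on $C$ are pulled back to $C[w]$ here. No finite-order, outerness or $q$-skew condition is imposed. Proposition 3.1 shows that $C$ and $w$ exist whenever $A$ is prime, affine and finite over its center, and $T$ is finite over a normal center.

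**Theorem C (non-semisimple Hopf algebras).** *Let $H$ be a finite-dimensional Hopf algebra with left integral $\Lambda\neq0$. Let $A$ be an $H$-module algebra with $R$-linear action and $R$-basis $a_1,\dots,a_n$. Suppose that*

* *(i) $A\#H$ is prime, or*
* *(ii) every simple $H$-module is one-dimensional.*

*Then*
$$d(A\#H/R)\doteq\Big(\det\big(\operatorname{tr}_A(\Lambda\cdot(a_ia_j))\big)_{i,j}\Big)^{\dim H}.$$

Case (i) places no further restriction on $H$. Case (ii) covers every $R$-linear action of a Taft algebra.

To change the central subalgebra we use differential forms. Let $T$ be an order over an affine normal domain of dimension $e$. Let $Q$ be its ring of fractions and $K$ the center of $Q$. Put $\Omega_T=Q\otimes_K\Omega^e_{K/k}$. Choose a central polynomial subalgebra $P=k[p_1,\dots,p_e]$ over which $T$ is finite, and set
$$\omega_T=T^\vee\,dp_1\wedge\dots\wedge dp_e\subseteq\Omega_T,$$
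with the dual taken over $P$. This canonical module does not depend on $P$ (Lemma 5.1). Call $\eta$ a *volume form* if $\omega_T=T\eta$.

In the setting of Theorem B, with $C$ affine, choose a central element $z=uy^r$ of $A_F[y;\sigma]$ with $u\in A_F^\times$ and $r\geq1$. For example, $z=w_my^m$ will do. For $a\in A_F$ and a top form $\nu$ of $F$, define
$$(a\nu)\wedge dy:=ay\;\nu\wedge\frac{dz}{rz}\in\Omega_T .$$

**Theorem D (arbitrary central subalgebras).**

1. *Let $A,B$ be orders over polynomial rings $C_A,C_B$ with standard top forms $\nu_A,\nu_B$. Let $T=A\otimes_\tau B$ be a semiprime twisted tensor product over $k$ in which $C=C_A\otimes C_B$ is central. Let $\xi$ be the unique element of the ring of fractions of $T$ such that*
$$\operatorname{tr}_{T/C}(ab\,\xi)=\operatorname{tr}_A(a)\operatorname{tr}_B(b)\qquad(a\in A,\ b\in B).$$
*Then $\omega_T=B^\vee\xi A^\vee\,\nu_A\wedge\nu_B$. For the twists of Theorem A(2) we have $\xi=1$, and volume forms $\alpha\nu_A,\beta\nu_B$ of $A,B$ give a volume form $\beta\alpha\,\nu_A\wedge\nu_B$ of $T$.*

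2. *In the setting of Theorem B with $C$ affine, $\omega_T=T(\omega_A\wedge dy)$. In particular, if $\eta$ is a volume form of $A$, then $\eta\wedge dy$ is a volume form of $T$.*

3. *In either case, let $R$ be any normal central subdomain over which $T$ is finite, and let $\nu\ne0$ be a rational top form on $R$. Then*
$$\mathfrak d(T/R)=[\omega_T:T\nu]-(\operatorname{rank}_RT)\operatorname{div}\nu .$$
*If $\eta$ is a volume form and $\nu=J\eta$, the first term is $\operatorname{div}N_{T/R}(J)$.*

This yields a Jacobian formula for every PI iterated Ore extension of $k$ (Corollary 5.2). It also answers the question in [GKM, §6] (Corollary 5.3).

**Theorem E (existence).** *Let $T$ be a noetherian connected graded algebra of finite global dimension that is finite over its center $Z$. Then $\mathfrak d(T/Z)$ is principal. Its generator is both a reflexive hull discriminant and an extended reflexive hull discriminant in the sense of [CGWZ].*

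The proofs use several classical ideas. These are Euler's computation of a dual basis [Se, III.6], the removal of a derivation by localization (see [LM]), the Morita context of a Hopf action [CFM], and Kunz's regular differential forms [K], [KW].

## 2. Proof of Theorem A

Define $R$-linear functionals on $U=A^{\rm op}\otimes_RB$ by
$$\lambda(a\otimes b)=\operatorname{tr}_T(ab),\qquad\lambda_0(a\otimes b)=\operatorname{tr}_A(a)\operatorname{tr}_B(b).$$
Cyclicity of the trace gives
$$\operatorname{tr}_T(ab\cdot b'a')=\operatorname{tr}_T(a'a\,bb')=\lambda\big((a\otimes b)(a'\otimes b')\big).\tag{2}$$
Let $G$ be the trace matrix of $T$ in the basis $a_ib_j$. The matrix of $\tau$ expresses the elements $b_ja_i$ in this basis. So (2) says that $G\tau$ is the Gram matrix of the form $\lambda(uu')$ in the basis $a_i\otimes b_j$.

The Gram matrix $G_0$ of $\lambda_0(uu')$ is the Kronecker product of the trace matrices of $A$ and $B$. Hence $\det G_0=d(A/R)^\ell d(B/R)^n$.

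**Part 1.** By the definition of dual bases, $\lambda(u)=\lambda_0(\theta u)$ for all $u$. Therefore $\det(G\tau)=N_U(\theta)\det G_0$, as claimed.

**Part 2.** The identity $ab=\sum b_0(S^{-1}(b_{-1})\cdot a)$ shows that $\tau$ is surjective, hence invertible. It suffices to prove $\lambda=\lambda_0$. Indeed, then $G\tau=G_0$, and $G_0$ is the trace matrix of $A\otimes_RB$.

Left multiplication by $ab$ sends $a'b'$ to $\sum a(b_{-1}\cdot a')\,b_0b'$. Thus
$$\operatorname{tr}_T(ab)=\sum\operatorname{Tr}\big(a'\mapsto a(b_{-1}\cdot a')\big)\operatorname{tr}_B(b_0).$$
So it is enough to prove, in $H_R=H\otimes R$, that
$$\sum b_{-1}\operatorname{tr}_B(b_0)=\operatorname{tr}_B(b)\,1.\tag{3}$$

Write the coaction as $b_j\mapsto\sum_ih_{ij}\otimes b_i$ with $h_{ij}\in H_R$. Then $\Delta h_{ij}=\sum_ph_{pj}\otimes h_{ip}$. Since $S=S^{-1}$, the antipode identities give both
$$\sum_ph_{ip}S(h_{pj})=\delta_{ij}\qquad\text{and}\qquad\sum_ih_{ip}S(h_{ji})=\delta_{jp}.$$
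Let $L(b)$ be the matrix of left multiplication by $b$ on $B$. Put $X=(h_{ij})$ and $Y=\sum b_{-1}L(b_0)$. Multiplicativity of the coaction says $YX=XL(b)$. The first identity therefore gives $Y=XL(b)(S(h_{ij}))$. The second gives
$$\operatorname{Tr}Y=\sum_{p,j}L(b)_{pj}\sum_ih_{ip}S(h_{ji})=\operatorname{Tr}L(b).$$
This is (3). ∎

**Example.** The factor $N_U(\theta)$ cannot be omitted. Let $R=k[X,Y,c]$, and let $T$ be generated by $x,y$ with $x^2=X$, $y^2=Y$ and $xy+yx=c$. Take $A=R[x]$ and $B=R[y]$. The traces of $1,x,y,xy$ are $4,0,0,2c$. Hence
$$\theta=1+\tfrac c2\,x^{-1}\otimes y^{-1},\qquad N_U(\theta)=\Big(1-\frac{c^2}{4XY}\Big)^2 .$$
We recover the known value $d(T/R)\doteq(4XY-c^2)^2$.

## 3. Ore extensions

### Proof of Theorem B

The center of $A_F[y;\sigma]$ is graded, so each $w_iy^i$ is central. In particular, $\sigma(w_i)=w_i$. The element $w_m\in A^\times$ is also the leading coefficient of $w$ as a polynomial in $t$.

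By division by $w$, the ring $T$ is free on $1,t,\dots,t^{m-1}$, on either side, over the polynomial ring $A[w]$. Since $A_F[y;\sigma]$ is semiprime, $T$ is a $C[w]$-order.

Put $E=F(w)$ and $A_E=A\otimes_CE$. Then $T_E=T\otimes_{C[w]}E=\bigoplus_{i<m}A_Ey^i$. The elements $y$ and $w'$ have unit leading coefficients. They are therefore regular, and hence invertible in $T_E$.

Let $\epsilon_i(f)\in A_E$ be the left coefficient of $y^i$ in $f\in T_E$. Put $\epsilon=\epsilon_{m-1}$. This is also the left coefficient of $t^{m-1}$ in the basis $1,\dots,t^{m-1}$. Define
$$\lambda(f)=\operatorname{tr}_A\big(\epsilon(f)w_m^{-1}\big).$$
Conjugation by $y$ acts on coefficients as $\sigma$, which fixes $w_m$ and preserves $\operatorname{tr}_A$. Hence $\lambda(yf)=\lambda(fy)$.

**Step 1: $\operatorname{tr}_T(f)=\lambda(fw')$.** For $0\le i<m$ put $h_i=\sum_{j>i}w_jy^{j-i-1}$. We claim that
$$\epsilon(y^ph_i)=\delta_{pi}w_m\qquad(0\le p<m).$$
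For $p\le i$, the element $y^ph_i$ has degree $m-1+p-i$ and leading coefficient $w_m$, which gives the claim. For $p>i$,
$$y^ph_i=wy^{p-i-1}-\sum_{j\le i}w_jy^{j+p-i-1}.$$
Here $w$ is a scalar in $E$, and all displayed exponents of $y$ are at most $m-2$. This proves the claim.

It follows that $\epsilon_i(f)=\epsilon(fh_i)w_m^{-1}$. Right multiplication by $f$ is left $A_E$-linear, with diagonal entries $\epsilon_i(y^if)$. Therefore
$$\operatorname{tr}_T(f)=\sum_i\operatorname{tr}_A\epsilon_i(y^if)=\sum_i\lambda(y^ifh_i)=\lambda\Big(f\sum_ih_iy^i\Big)=\lambda(fw').$$

**Step 2: $\{g\in T_E:\lambda(Tg)\subseteq C[w]\}=TA^\vee$.** For $a\in A[w]$ we have
$$\lambda(at^ig)=\operatorname{tr}_A\big(a\,\epsilon(t^ig)w_m^{-1}\big).$$
The trace dual of $A[w]$ is $A^\vee[w]$, which is a $\sigma$-stable $A[w]$-bimodule. So the condition on $g$ is that $\epsilon(t^ig)\in A^\vee[w]$ for all $i<m$.

Write $g=\sum_{j<m}t^jg_j$ with $g_j\in A_E$. Since $\epsilon(fa)=\epsilon(f)\sigma^{m-1}(a)$ for $a\in A_E$,
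$$\epsilon(t^ig)=\sum_j\epsilon(t^{i+j})\,\sigma^{m-1}(g_j).$$
The matrix $(\epsilon(t^{i+j}))$ has entries in $A[w]$. They equal $0$ for $i+j<m-1$ and $1$ for $i+j=m-1$, so the matrix is invertible over $A[w]$. The condition is thus equivalent to $g_j\in A^\vee[w]$ for all $j$. That is, $g\in\bigoplus_jt^jA^\vee[w]=TA^\vee$.

**Step 3.** Steps 1 and 2 give $T^\vee w'=TA^\vee$. Hence
$$[T^\vee:T]=[T^\vee:T^\vee w']+[TA^\vee:T]=\operatorname{div}N_T(w')+m\,\mathfrak d(A/C).\qquad∎$$

### Existence of $C$ and $w$

**Proposition 3.1.** *Let $A$ be prime, affine and finite over its center $Z(A)$. Suppose $T=A[t;\sigma,\delta]$, with $\sigma$ an automorphism, is finite over its center $Z$, and that $Z$ is normal. Then $C=Z(A)^\sigma$ is affine, and the hypotheses of Theorem B hold for $C$ and $w=N_{T/Z}(t)$.*

*Proof.* Since $T$ is not finite over $A$, there is a central element $f=ct^s+\cdots$ with $c\neq0$ and $s\ge1$. Comparing leading terms gives $ac=c\sigma^s(a)$ for all $a\in A$. Thus $c$ is normal, hence regular, and $\sigma^s$ fixes $Z(A)$. By the theorems of Artin–Tate and Noether, $C$ is affine and $A$ is finite over $C$.

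Let $a\in C$ and $u=\delta(a)$. Expanding $\delta(ax)=\delta(xa)$ gives $ux=\sigma(x)u$ for all $x\in A$. If $u\ne0$, then $u$ is regular, and taking $x=u$ gives $\sigma(u)=u$. The coefficient of $t^{s-1}$ in $fa-af$ is then $c\sum_{i<s}\sigma^i(u)=scu\neq0$, a contradiction. So $\delta(C)=0$, and $C=A\cap Z$.

An element of $F=\operatorname{Frac}C$ that is integral over $C$ lies in $Z\cap A_F=C$. Thus $C$ is normal and $A$ is a $C$-order.

The algebra $A_F$ is simple, so every nonzero homogeneous central element of $A_F[y;\sigma]$ has invertible coefficient. Division by one of least positive degree shows that the center is $F[z]$, with $z$ homogeneous. Hence $\operatorname{Frac}Z=F(z)$. Moreover, $A_F[y;\sigma]$ is a graded free $F[z]$-module, of some finite rank $m$.

Compute $N=N_{T/Z}$ in a homogeneous basis. Then $N(y)=vy^m$ with $v\in A_F^\times$, and $w=N(y+b)$ is $vy^m$ plus terms of lower degree. Since $Z$ is normal, characteristic polynomials of elements of $T$ have coefficients in $Z$. In particular $w\in Z$, so $v\in A$.

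Finally, $N(y)$ is central, so
$$N(y)^m=N(N(y))=N(v)N(y)^m.$$
Thus $N(v)=1$. The Cayley–Hamilton theorem gives $v^{-1}\in T\cap A_F=A$. ∎

### The $q$-skew case

**Corollary 3.2.** *Let $A$ be a free $C$-order, with $\sigma,\delta$ $C$-linear. Suppose $t^m$ is central and $\sigma\delta=q\delta\sigma$, where $q$ is a primitive $m$-th root of unity. Then $b$ can be chosen with $\sigma(b)=qb$, and*
$$d(T/C[t^m])\doteq d(A/C)^m\,\chi(t^m)^{m-1},$$
*where $\chi$ is the characteristic polynomial of multiplication by $b^m$ on $A_F$.*

*Proof.* Centrality of $t^m$ gives $\sigma^m=\mathrm{id}$. Each $q^{-i}\sigma^i(b)$ induces $\delta$, so we may replace $b$ by their average over $0\le i<m$. Then $yb=qby$. The $q$-binomial theorem gives $w=t^m=y^m+b^m$, so $w'=my^{m-1}$.

Right multiplication by $y$ cyclically permutes the summands $A_Ey^i$. Its only nonidentity block is multiplication by $w-b^m$. Thus $N_T(y)=\pm\chi(w)$, and Theorem B applies. ∎

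For $\delta=0$, taking $b=0$ gives the formula of [GKM, Theorem 6.1]. For $A=k[x]$ and $tx=\zeta xt+1$, with $\zeta$ of order $m>1$, we have $b=((1-\zeta)x)^{-1}$. This gives the formula $((1-\zeta)^mx^mt^m-1)^{m(m-1)}$ of [CYZ].

## 4. Proof of Theorem C

We use the Larson–Sweedler theorem and its standard consequences [Mo, Chapter 2]. The antipode of $H$ is bijective, and $\Lambda H=k\Lambda$. There is $\mu\in H^*$ with
$$\sum h_1\mu(h_2)=\mu(h)1,\qquad\mu(\Lambda)=1,$$
and the form $\mu(hh')$ is nondegenerate.

Put $T=A\#H$ and $\varphi(a)=\operatorname{tr}_A(\Lambda\cdot a)$. If $(g_p)$ is a basis of $H$, then both $(a_ig_p)$ and $(g_pa_i)$ are $R$-bases of $T$. The algebra $T$ acts on $A$ by $(ah)\cdot c=a(h\cdot c)$. For $x\in T$ and $c\in A$ we have $xc\Lambda=(x\cdot c)\Lambda$. Invariant elements of $A$ commute with $H$.

Left multiplication by $\Lambda a$ maps $T$ into the free direct summand $\Lambda T=\Lambda A$. On that summand it acts by
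$$\Lambda c\mapsto\Lambda a\Lambda c=\Lambda(\Lambda\cdot a)c.$$
Hence
$$\operatorname{tr}_T(a\Lambda)=\operatorname{tr}_T(\Lambda a)=\varphi(a).\tag{4}$$

**Case (i).** Here $R$ is a domain. Let $F$ be its fraction field, and put $Q=A_F$ and $D=Q^H$. The algebra $T_F$ is simple. By (4),
$$\operatorname{tr}_T(x\,a\Lambda a')=\varphi\big(a'(x\cdot a)\big)\qquad(x\in T_F,\ a,a'\in Q).\tag{5}$$

If $\varphi(a'Q)=0$, then $\Lambda a'$ lies in the kernel of the trace form of $T_F$, so $a'=0$. Thus $\varphi$ is a Frobenius form on $Q$. Let $\kappa$ be its Nakayama automorphism, defined by $\varphi(a'c)=\varphi(c\,\kappa(a'))$. The Gram matrix $W$ of $\varphi$ satisfies $W^{\mathsf T}=W\kappa$, so $\det\kappa=1$. Since $D$ commutes with $\Lambda$, equation (4) gives $\varphi(dc)=\varphi(cd)$ for $d\in D$. So $\kappa$ fixes $D$ pointwise.

We have $\operatorname{End}_{T_F}(Q)=D^{\rm op}$. Since $T_F$ is simple, $D$ is simple and
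$$\dim_FT_F\cdot\dim_FD=(\dim_FQ)^2.$$
Hence $\dim_FQ=\dim H\cdot\dim_FD$, and $Q$ is a free right $D$-module of rank $\dim H$.

Consider the map
$$Q\otimes_DQ\to T_F,\qquad a\otimes a'\mapsto a\Lambda a'.$$
Its image is a nonzero ideal, so it is surjective. By dimension it is bijective. We can therefore define an $F$-linear automorphism of $T_F$ by $\Psi(a\Lambda a')=a\Lambda\kappa(a')$. It is a direct sum of $\dim H$ copies of $\kappa$, so $\det\Psi=1$.

Define $\Phi(ah)=\varphi(a)\mu(h)$. The defining property of $\mu$ gives
$$\Phi(aha')=\varphi(aa')\mu(h).\tag{6}$$
Consequently,
$$\Phi\big(x\Psi(a\Lambda a')\big)=\varphi\big((x\cdot a)\kappa(a')\big)=\varphi\big(a'(x\cdot a)\big).$$
Comparison with (5) gives $\operatorname{tr}_T(xx')=\Phi(x\Psi(x'))$ for all $x,x'\in T_F$. So $d(T/R)$ is the Gram determinant of the form $\Phi(xx')$.

By (6), the matrix of this form between the bases $(a_ig_p)$ and $(g_qa_j)$ is the Kronecker product of $(\varphi(a_ia_j))$ and $(\mu(g_pg_q))$. The second matrix is invertible over $k$. This proves the formula.

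**Case (ii).** Define $\vartheta:A\to H_R$ by $\operatorname{tr}_T(ah)=\mu(\vartheta(a)h)$. Then
$$\operatorname{tr}_T(a_ig_p\,g_qa_j)=\mu\big(\vartheta(a_ja_i)g_pg_q\big).$$
So $d(T/R)$ is, up to a unit, the determinant of the matrix $(\vartheta(a_ja_i))$ acting by left multiplication on $H_R^n$. A composition series of the left module $H$ gives
$$d(T/R)\doteq\prod_\chi\det\big(\chi(\vartheta(a_ja_i))\big).\tag{7}$$
Here $\chi$ runs over the $\dim H$ one-dimensional composition factors, with multiplicity.

For each $\chi$, the map $\gamma(ah)=\sum ah_1\chi(h_2)$ is an $R$-algebra automorphism of $T$ fixing $A$. The element $\Lambda_\chi=\gamma^{-1}(\Lambda)$ satisfies $h\Lambda_\chi=\chi(h)\Lambda_\chi$. It spans a nonzero left ideal of $H$, so $\mu(\Lambda_\chi)\ne0$. Automorphisms preserve the regular trace, so (4) gives
$$\varphi(a)=\operatorname{tr}_T(a\Lambda_\chi)=\chi(\vartheta(a))\,\mu(\Lambda_\chi).$$
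Every factor in (7) is therefore a nonzero scalar multiple of $\det(\varphi(a_ia_j))$. ∎

**Example.** Let Sweedler's four-dimensional Hopf algebra act on $A=k[u]$ by $g\cdot u=-u$ and $x\cdot u=1$. Take $R=k[u^2]$ and $\Lambda=(1+g)x$. The matrix in Theorem C is $\left(\begin{smallmatrix}0&4\\4&0\end{smallmatrix}\right)$, so $d(A\#H/R)\doteq1$. The semisimple formula $d(A/R)^{\dim H}$ would give $u^8$.

## 5. Arbitrary central subalgebras

We use the following theorem of Kunz ([K]; see also [KW]).

> Let $Z$ be a reduced equidimensional affine $k$-algebra of dimension $e$, with total ring of fractions $K$. For a Noether normalization $P\subseteq Z$, put
> $$\omega_Z=\{\eta\in\Omega^e_{K/k}:\operatorname{Tr}_{K/\operatorname{Frac}P}(Z\eta)\subseteq\Omega^e_{P/k}\}.$$
> This submodule of $\Omega^e_{K/k}$ is independent of $P$. It equals $\Omega^e_{Z/k}$ on the smooth locus.

Traces are applied to forms through their coefficients.

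**Lemma 5.1.** *Let $T$ be an order over an affine normal domain. Then $\omega_T$ is independent of $P$, and the formulas of Theorem D(3) hold for $T$.*

*Proof.* The center $Z$ of $T$ is reduced. It is finite and torsion-free over an affine domain, so it is equidimensional.

Let $R$ be any normal central subdomain over which $T$ is finite. It is affine by Artin–Tate. By dimension, every minimal prime of $Z$ meets $R$ in zero. So nonzero elements of $R$ are invertible in $K$, and $T$ is an $R$-order. This applies in particular to $R=P$.

Transitivity of traces gives
$$\omega_T=\{\eta\in\Omega_T:\operatorname{tr}_{Q/K}(T\eta)\subseteq\omega_Z\}.$$
By Kunz's theorem, this is independent of $P$.

Now choose $P\subseteq R$. Transitivity also gives
$$\omega_T=\{\eta\in\Omega_T:\operatorname{tr}_{T/R}(T\eta)\subseteq\omega_R\}.$$
Let $\mathfrak p$ be a height-one prime of $R$ with uniformizer $\pi$, and let $s$ be the order of $\nu$ at $\mathfrak p$. Since $R$ is smooth at $\mathfrak p$, we have $(\omega_R)_{\mathfrak p}=\pi^{-s}R_{\mathfrak p}\nu$. Hence $(\omega_T)_{\mathfrak p}=\pi^{-s}T^\vee_{\mathfrak p}\nu$, with the dual now taken over $R$. It follows that
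$$[\omega_T:T\nu]=\mathfrak d(T/R)+(\operatorname{rank}_RT)\operatorname{div}\nu .$$
If $\omega_T=T\eta$ and $\nu=J\eta$, the left side is $[T:TJ]=\operatorname{div}N_{T/R}(J)$. ∎

### Proof of Theorem D

Part 3 is Lemma 5.1.

**Part 1.** As a $C$-module, $T=A\otimes B$ is finite and torsion-free. Since $T$ is semiprime, it is a $C$-order. Nondegeneracy of its trace form gives the existence and uniqueness of $\xi$.

For $a\in A$, $b\in B$, $a'\in A^\vee$ and $b'\in B^\vee$,
$$\operatorname{tr}_T(ab\cdot b'\xi a')=\operatorname{tr}_T(a'a\,bb'\,\xi)=\operatorname{tr}_A(a'a)\operatorname{tr}_B(bb').$$
Thus the trace form identifies $B^\vee\xi A^\vee$ with
$$\operatorname{Hom}_{C_A}(A,C_A)\otimes\operatorname{Hom}_{C_B}(B,C_B)=\operatorname{Hom}_C(T,C).$$
The equality holds because the modules are finitely presented and the tensor product is over a field. So $T^\vee=B^\vee\xi A^\vee$, which is the stated formula for $\omega_T$.

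For the twists of Theorem A(2), the identity $\lambda=\lambda_0$ of Section 2, applied over $\operatorname{Frac}C$, gives $\xi=1$. Suppose also that $A^\vee=A\alpha$ and $B^\vee=B\beta$. Then $T\beta\alpha\subseteq T^\vee$.

Let $n,\ell$ be the ranks of $A,B$. Since $N_T(\alpha)=N_A(\alpha)^\ell$ and $N_T(\beta)=N_B(\beta)^n$,
$$[T\beta\alpha:T]=\ell\,\mathfrak d(A/C_A)+n\,\mathfrak d(B/C_B)=[T^\vee:T].$$
The last equality is Theorem A(2) at each height-one prime of $C$. So $T\beta\alpha$ and $T^\vee$ agree at all these primes. Both are reflexive, because $T\cong A^\vee\otimes B^\vee\cong T^\vee$ as $C$-modules. Hence they are equal.

**Part 2.** Replace $C$ by a Noether normalization, with standard top form $\nu$. This does not change $A_F$, $y$ or the operation $\wedge\,dy$. By Theorem B,
$$\omega_T=TA^\vee(w')^{-1}\,\nu\wedge dw .$$

The derivation $\partial(ay^i)=iay^i$ of $A_F[y;\sigma]$ extends to the ring of fractions of $T$ and preserves its center $K$. It kills $F$, and it satisfies $\partial w=w'y$ and $\partial z=rz$.

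Since $K$ is finite and separable over $F(w)$, we can write $dz=c\,dw$ in $\Omega_{K/F}$, with $c\in K$. Applying $\partial$ gives $rz=cw'y$. Hence $(w')^{-1}=yc/(rz)$, and
$$(w')^{-1}\,\nu\wedge dw=y\,\nu\wedge\frac{dz}{rz}.$$
Since $\omega_A=A^\vee\nu$, this proves part 2. It also shows that $\wedge\,dy$ does not depend on $z$. ∎

### Two applications

**Corollary 5.2 (Jacobian formula).** *Let $T=k[t_1][t_2;\sigma_2,\delta_2]\cdots[t_e;\sigma_e,\delta_e]$ satisfy a polynomial identity, with all $\sigma_i$ automorphisms. Let $y_i$ be the element $y$ for the $i$-th extension. Then $dy_1\wedge\dots\wedge dy_e$, formed from left to right, is a volume form of $T$.*

*If $T$ is finite over a central polynomial subalgebra $R=k[r_1,\dots,r_e]$, then*
$$d(T/R)\doteq N_{T/R}(J),\qquad\text{where}\quad dr_1\wedge\dots\wedge dr_e=J\,dy_1\wedge\dots\wedge dy_e .$$
*The discriminant over the full center is given by Theorem D(3).*

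*Proof.* We use two standard facts. If a noetherian domain is a maximal order, so is any Ore extension of it with $\sigma$ an automorphism [MaR, Chapter V]. An affine prime PI maximal order is finite over its center, and that center is normal [MR, §§5.1 and 13.9].

Thus Proposition 3.1 applies at every stage. Starting from the volume form $1$ of $k$, apply Theorem D(2) repeatedly, and then Theorem D(3). ∎

Gaddis, Kirkman and Moore [GKM, §6] ask for the discriminant of the following algebra over its center. Their theorem does not apply because $\sigma^2$ is induced by the normal element $x_1x_2$.

**Corollary 5.3.** *Let $T$ be generated by $x_1,x_2,t$ with relations*
$$x_1x_2=-x_2x_1,\qquad tx_1=x_2t,\qquad tx_2=-x_1t,$$
*and let $Z$ be its center. Then*
$$d(T/Z)\doteq(x_1^2-x_2^2)^{16}\,t^{16}.$$

*Proof.* As recorded in [GKM], $Z$ is generated by
$$X=x_1^2+x_2^2,\qquad Y=x_1^2x_2^2,\qquad V=x_1x_2t^2,\qquad W=t^4.$$
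Thus $Z=k[X,Y,V,W]/(V^2+YW)$. This hypersurface is normal, and the residue form $\nu=dX\wedge dY\wedge dW/V$ has divisor zero. The algebra $T$ has rank $32$ over $k[X,Y,W]$, so it has rank $16$ over $Z$.

Put $\Delta=x_1^2-x_2^2$, so that $dX\wedge dY=\Delta\,d(x_1^2)\wedge d(x_2^2)$. We ignore nonzero scalars. By Theorem D(2), with $z=x_2^2$, the subalgebra generated by $x_1,x_2$ has volume form
$$(x_1x_2)^{-1}d(x_1^2)\wedge d(x_2^2)=(x_1x_2\Delta)^{-1}dX\wedge dY.$$
A second application, with $z=W$, gives the volume form
$$\eta=(x_1x_2\Delta)^{-1}\,t\;dX\wedge dY\wedge\frac{dW}{W}=\Delta^{-1}t^{-1}\nu$$
of $T$. So $J=t\Delta$.

Since $t\Delta=-\Delta t$, the element $J^4=\Delta^4t^4$ is central. Therefore $N_{T/Z}(J)^4=(\Delta^4t^4)^{16}$. Hence $N_{T/Z}(J)\doteq\Delta^{16}t^{16}$, and Theorem D(3) gives the result. ∎

## 6. Proof of Theorem E

By Stafford and Zhang [SZ], a noetherian connected graded PI algebra of finite global dimension is a domain and a maximal order. Hence $Z$ is normal and $T$ is a reflexive $Z$-order. The ring $Z$ is affine by Artin–Tate.

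Every finite $Z$-module $L$ has a divisor class $c(L)\in\operatorname{Cl}(Z)$, additive on short exact sequences [B, VII.4.7]. For a torsion module it is, up to a fixed sign, the class of $\sum_{\mathfrak p}\operatorname{length}(L_{\mathfrak p})\,\mathfrak p$. In particular, the class of $\mathfrak d(T/Z)$ is
$$\pm c(T^\vee/T)=\pm\big(c(T^\vee)-c(T)\big).$$

The module $T^\vee\cong\operatorname{Hom}_Z(T,Z)$ is a finite graded $T$-module. It therefore has a finite resolution by finitely generated free $T$-modules. Comparing ranks over $Z$ shows that the alternating sum of their ranks over $T$ is $1$. Additivity gives $c(T^\vee)=c(T)$. So $\mathfrak d(T/Z)=\operatorname{div}(d)$ for some $d\in Z$.

Let $I$ be the top modified discriminant ideal of $T$ over $Z$. Then $I_{\mathfrak p}=dZ_{\mathfrak p}$ at every height-one prime. The reflexive hull of a lattice is the intersection of its localizations at these primes. Hence
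$$I^{**}=dZ,\qquad (IT)^{**}=dT^{**}=dT.$$
These are the defining conditions for the two discriminants in [CGWZ, Definition 1.3]. ∎

## References

[AM] Y. Ait Mohamed, *Section ideals and ramification of Ore extensions*, arXiv:2612.13493.

[B] N. Bourbaki, *Commutative Algebra*, Chapters 1–7, Springer, 1989.

[CFM] M. Cohen, D. Fischman, S. Montgomery, *Hopf Galois extensions, smash products, and Morita equivalence*, J. Algebra 133 (1990).

[CGWZ] K. Chan, J. Gaddis, R. Won, J. J. Zhang, *Reflexive hull discriminants and applications*, arXiv:2104.11062.

[CPWZ] S. Ceken, J. H. Palmieri, Y. Wang, J. J. Zhang, *The discriminant criterion and automorphism groups of quantized algebras*, arXiv:1402.6625.

[CYZ] K. Chan, A. Young, J. J. Zhang, *Discriminant formulas and applications*, arXiv:1503.06327.

[GKM] J. Gaddis, E. Kirkman, W. F. Moore, *On the discriminant of twisted tensor products*, arXiv:1606.03105.

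[GWY] J. Gaddis, R. Won, D. Yee, *Discriminants of Taft algebra smash products and applications*, arXiv:1707.02822.

[K] E. Kunz, *Holomorphe Differentialformen auf algebraischen Varietäten mit Singularitäten I*, Manuscripta Math. 15 (1975).

[KW] E. Kunz, R. Waldi, *Regular Differential Forms*, Contemp. Math. 79, AMS, 1988.

[LM] A. Leroy, J. Matczuk, *On q-skew iterated Ore extensions satisfying a polynomial identity*, arXiv:1003.5405.

[LY] J. Levitt, M. Yakimov, *Quantized Weyl algebras at roots of unity*, Israel J. Math. 225 (2018).

[MaR] G. Maury, J. Raynaud, *Ordres maximaux au sens de K. Asano*, Lecture Notes in Math. 808, Springer, 1980.

[Mo] S. Montgomery, *Hopf Algebras and Their Actions on Rings*, CBMS 82, AMS, 1993.

[MR] J. C. McConnell, J. C. Robson, *Noncommutative Noetherian Rings*, AMS, 2001.

[NTY] B. Nguyen, K. Trampel, M. Yakimov, *Noncommutative discriminants via Poisson primes*, arXiv:1603.02585.

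[Se] J.-P. Serre, *Local Fields*, Springer, 1979.

[SZ] J. T. Stafford, J. J. Zhang, *Homological properties of (graded) Noetherian PI rings*, J. Algebra 168 (1994).

[Z] R. Zhu, *A note on the discriminant of reflection Hopf algebras*, arXiv:2107.03598.
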